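# THE HKR THEOREM FOR RELATIVE HOCHSCHILD–WITT HOMOLOGY VIA FLATNESS

Claude

*Autonomous unpublished manuscript*

Abstract. In [Mao24], Mao defined Hochschild–Witt homology over an arbitrary commutative ring and showed that, for smooth algebras, its homotopy groups form the relative de Rham–Witt complex of Langer–Zink. The proof follows Hesselholt: both sides are computed for polynomial algebras, and both are shown to satisfy étale base change.

In this article, we deduce the same theorem from the classical Hochschild–Kostant–Rosenberg theorem by induction on the Witt length. The inductive step uses one exact sequence, which is read off for the base ring and carried to smooth algebras by a flatness property of THH. The de Rham–Witt complex enters only through its universal property.

## 1. Introduction

Fix a prime $p$ and a smooth map $k\to A$ of commutative rings. The Hochschild–Kostant–Rosenberg (HKR) theorem identifies the de Rham complex $\Omega^*_{A/k}$ with $\mathrm{HH}_*(A/k)$, equipped with Connes' operator. Each side has a version over the Witt vectors.

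1. The de Rham complex is the first member of the tower $(W_r\Omega^*_{A/k})_{r\ge1}$ of de Rham–Witt complexes, due to Illusie [Ill79] in characteristic $p$ and to Langer–Zink [LZ04] in the relative setting. This tower is the initial $F$-$V$-procomplex over $k\to A$.

2. Over a perfect field of characteristic $p$, Hesselholt [Hes96] showed that $\pi_*\mathrm{THH}(A)^{C_{p^{r-1}}}$ is a polynomial algebra over $W_r\Omega^*_A$ on one class of degree $2$. Kaledin [Kal19] constructed a theory, *Hochschild–Witt homology*, in which this extra class is absent.

Mao extended the second picture to every base.

**Definition 1.1.** (Definition 3.1) *Put $\underline W(k):=\tau_{\le0}\mathrm{THH}(k)$, the truncation being taken in $p$-cyclonic spectra, and*
$$W_r\mathrm{HH}(A/k):=\big(\mathrm{THH}(A)\otimes_{\mathrm{THH}(k)}\underline W(k)\big)^{C_{p^{r-1}}}.$$

The following HKR theorem [Mao24, Prop 1.4 & 4.9] shows that this is a noncommutative relative de Rham–Witt complex.

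**Proposition 1.2. (Mao; Proposition 6.2)** *For every smooth map $k\to A$ of commutative rings, there are natural isomorphisms of graded rings*
$$W_r\Omega^*_{A/k}\xrightarrow{\ \cong\ }\pi_*W_r\mathrm{HH}(A/k),\qquad r\ge1.$$
*They commute with $F$, $V$ and $R$, and carry the differential to the operator induced by the $\mathbb T/C_{p^{r-1}}$-action.*

The core of Mao's proof is the case of polynomial algebras [Mao24, Lem 4.5], for which the reader is referred to the computations of [Hes96, §2]. That method describes both sides explicitly and matches the two descriptions. Over a general base, the description of the left hand side is the theory of basic Witt differentials [LZ04, §2]. The passage to smooth algebras then needs étale base change for both sides.

Our aim is to prove Proposition 1.2 without any structure theory of the de Rham–Witt complex. We start from a flatness property of THH. Let $G=C_{p^r}$, and call a sequence of cyclonic spectra *$G$-exact* if the functor $\pi_*(-)^H$ makes it exact for every subgroup $H\subseteq G$.

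**Proposition 1.3. (Proposition 4.3)** *If $k\to A$ is smooth, then base change along $\mathrm{THH}(k)\to\mathrm{THH}(A)$ preserves $G$-exact sequences.*

We apply this to a sequence which encodes the formula $W_r(k)=W_{r+1}(k)/V^r(k)$. Writing $E^n_r:=\pi_nW_r\mathrm{HH}(A/k)$, we obtain

**Proposition 1.4. (Proposition 5.3)** *If $k\to A$ is smooth, then the sequence*
$$k\otimes_{\mathbb Z}E^{n-1}_{r+1}\xrightarrow{\ \partial\ }E_1^n\oplus E_1^{n-1}\xrightarrow{\ V^r+dV^r\ }E^n_{r+1}\xrightarrow{\ R\ }E^n_r\longrightarrow0$$
*is exact, where $\partial(c\otimes y)=(c\,F^rdy,\,-c\,F^ry)$.*

This presents the kernel of $R$ by generators and relations. The relations say that $V^r(c)\,dy=d(V^r(c)\,y)$. They also hold in the de Rham–Witt complex, because its differential is $W_{r+1}(k)$-linear by definition. Proposition 1.2 then follows by a diagram chase, starting from the classical HKR theorem at $r=1$.

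In particular, we need neither a basis nor étale base change for $W_r\Omega^*_{A/k}$, and we do not use the Cartier isomorphism. The argument is the same for all $p$ and all $k$. The comparisons over $\mathbb F_p$ in [Mao24], with Kaledin's construction and with TR, are separate results which we neither use nor reprove.

Several ingredients come from earlier work. The comparison map is that of Hesselholt and Mao. Lemma 2.4 is a form of the computations with circles in [Hes96] and [HM04, §3]. Lemma 4.2 is the module version of étale base change for $\mathrm{TR}^r$ ([HM04, §6], [HLL20, Add 3.2]), and Lemma 6.1 follows the argument of [HM03, Lem 3.2.4]. We prove all of these below. Induction along $R$ is used in [HM97, §3] and [HM03, §3], and the graded pieces of the $R$-tower over a perfect field are studied in [Ill79, §I.3] and [Kal19]. The shape of Proposition 1.4 is that of an exact sequence of Illusie–Raynaud [IR83, §II.1] over a perfect field. Our contribution is to obtain this sequence from flatness, over any base, and to use it in place of the polynomial computation. The standard results which we quote are stated in Remarks 2.1–2.3, 3.5 and 4.1.

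**Notation.** *A* cyclonic spectrum *is a genuine $\mathbb T$-spectrum, considered up to maps which induce equivalences on $C_{p^s}$-fixed points for all $s\ge0$ (cf. [BG16]). A* cyclonic ring *is a commutative algebra in cyclonic spectra. The letters $G,H,K$ denote finite $p$-subgroups of $\mathbb T$. We write $\pi^H_nX:=\pi_n(X^H)$, and omit $H$ when it is trivial. Tensor products of spectra are derived. Witt vectors are $p$-typical, and $W_0=0$.*

## 2. Cyclonic spectra

In this section, we collect standard facts on cyclonic spectra and THH, and describe the effect of tensoring with an orbit of $\mathbb T$.

*Remark* 2.1. (**[Hes96, §1], [HM04, §2]**) Let $X$ be a cyclonic spectrum. Inclusions of fixed points and transfers give natural operators $F$ and $V$ between the groups $\pi_n^{C_{p^s}}X$. The circle $\mathbb T/H$ acts on $X^H$, and the second summand of $\Sigma^\infty(\mathbb T/H)_+\simeq\mathbb S\oplus\Sigma\mathbb S$ gives a natural operator $d\colon\pi^H_nX\to\pi^H_{n+1}X$. For cyclonic rings and their modules, $F$ is multiplicative, $d$ satisfies the graded Leibniz rule, and
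$$FV=p,\qquad V(F(x)\,y)=x\,V(y),\qquad dd=\eta d,\qquad FdV=d+(p-1)\eta,$$
where $\eta\in\pi_1\mathbb S$ is the Hopf class.

*Remark* 2.2. (**[LMS86, §§II.6, II.7, II.9]**)

1. For $K\subseteq H$, there is a natural equivalence $((H/K)_+\otimes X)^H\simeq X^K$, under which translations of $H/K$ act through the residual action on $X^K$ (Wirthmüller isomorphism).
2. The transfer $X\to X^H$ factors through a $\mathbb T/H$-equivariant map $X_{hH}\to X^H$. This map is an equivalence if $X$, as an $H$-spectrum, is built from free cells (Adams isomorphism).
3. Identify $\mathbb T/C_p$ with $\mathbb T$. The geometric fixed points $\Phi^{C_p}$ then form a symmetric monoidal endofunctor of cyclonic spectra. It has a fully faithful right adjoint $\mathrm{Infl}$. The underlying spectrum of $\mathrm{Infl}\,X$ is zero, and $(\mathrm{Infl}\,X)^{C_{p^s}}=X^{C_{p^{s-1}}}$ for $s\ge1$. The underlying spectrum and $\Phi^{C_p}$ jointly detect equivalences.

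*Remark* 2.3. (**[HM97, §2, Thm 3.3, Thm 7.1], [Hes96, §2.2]**) For a commutative ring $A$, the spectrum $\mathrm{THH}(A)$ is a connective cyclonic ring with the following properties, natural in $A$.

1. There is an equivalence $\Phi^{C_p}\mathrm{THH}(A)\simeq\mathrm{THH}(A)$ of cyclonic rings. We denote its adjoint by $\rho\colon\mathrm{THH}(A)\to\mathrm{Infl}\,\mathrm{THH}(A)$, and the induced maps on fixed points by $R$.
2. There are ring isomorphisms $\pi_0^{C_{p^s}}\mathrm{THH}(A)\cong W_{s+1}(A)$ compatible with $F$, $V$ and $R$.
3. There is an equivalence of $\mathrm{THH}(A)$-modules
$$\mathrm{THH}(A[t])\simeq\mathrm{THH}(A)\oplus\bigoplus_{m\ge1}(\mathbb T/C_m)_+\otimes\mathrm{THH}(A),$$
given by the weight decomposition of the cyclic bar construction of $\mathbb N$.

**Lemma 2.4.** *Let $X$ be a cyclonic spectrum, and $H=C_{p^s}$.*

1. *For $m\ge1$ and $K:=H\cap C_m$, there is an isomorphism, natural in $X$,*
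$$\pi_n^H\big((\mathbb T/C_m)_+\otimes X\big)\cong\pi_n^KX\oplus\pi_{n-1}^KX.$$
2. *Let $\iota\colon X\to\mathbb T_+\otimes X$ be the map of underlying spectra given by $1\in\mathbb T$. Then the following map is an isomorphism:*
$$V^s\iota+dV^s\iota\colon\pi_nX\oplus\pi_{n-1}X\longrightarrow\pi_n^H(\mathbb T_+\otimes X).$$

*Proof.* (1) As an $H$-space, the circle $\mathbb T/C_m$ has one $0$-cell and one $1$-cell, both of type $H/K$. It is therefore the homotopy coequalizer of the identity and a translation of $H/K$. By Remark 2.2(1), the spectrum $((\mathbb T/C_m)_+\otimes X)^H$ is the coequalizer of the identity of $X^K$ and the action of an element $h\in H/K$. This action extends to the connected group $\mathbb T/K$, so a path from $1$ to $h$ gives a homotopy between the two maps, natural in $X$. Hence the coequalizer is naturally $X^K\oplus\Sigma X^K$.

(2) Put $Y:=\mathbb T_+\otimes X$. By shearing, $\iota$ exhibits $Y$ as the free spectrum with $\mathbb T$-action on the spectrum $X$. Thus $Y_{hH}$ is the free spectrum with $\mathbb T/H$-action on $X$. Since $H$ acts freely on $\mathbb T$, Remark 2.2(2) shows that the equivariant extension $(\mathbb T/H)_+\otimes X\to Y^H$ of $V^s\iota$ is an equivalence. By the definition of $d$, it induces the stated map on homotopy groups. □

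## 3. Relative Hochschild–Witt homology

In this section, we recall the two sides of the HKR theorem and construct the map between them. Here $k\to A$ is any map of commutative rings. For a $\mathrm{THH}(k)$-module $X$, we write
$$X_A:=\mathrm{THH}(A)\otimes_{\mathrm{THH}(k)}X.$$

**Definition 3.1.** ([Mao24, Def 4.1]) *Consider the cyclonic rings $\underline W=\underline W(k):=\tau_{\le0}\mathrm{THH}(k)$ and $T:=\underline W_A$. For $r\ge1$, put*
$$W_r\mathrm{HH}(A/k):=T^{C_{p^{r-1}}},\qquad E_r^n:=\pi_nW_r\mathrm{HH}(A/k).$$

The spectrum $\underline W^{C_{p^s}}$ is the discrete ring $W_{s+1}(k)$. In particular $\eta$ acts by zero on all $\underline W$-modules, so that $dd=0$ and $FdV=d$ on their homotopy groups.

*Construction* 3.2. (**Restriction**) Since $\mathrm{Infl}\,\underline W$ has discrete fixed points, the map $\rho$ for $\mathrm{THH}(k)$ descends to a map $\rho\colon\underline W\to\mathrm{Infl}\,\underline W$ of cyclonic rings. On fixed points, this is $R\colon W_{s+1}(k)\to W_s(k)$. Together with the map $\rho$ for $\mathrm{THH}(A)$, it gives maps of cyclonic rings
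$$T\xrightarrow{\ \rho_A\ }(\mathrm{Infl}\,\underline W)_A\longrightarrow\mathrm{Infl}\,T.$$
The composite is the pre-cyclotomic structure on $T$, and it induces $R\colon E^n_{r+1}\to E^n_r$.

The second map is an equivalence. Indeed, both underlying spectra vanish, and applying $\Phi^{C_p}$ gives the map
$$\Phi^{C_p}\mathrm{THH}(A)\otimes_{\Phi^{C_p}\mathrm{THH}(k)}\underline W\longrightarrow\mathrm{THH}(A)\otimes_{\mathrm{THH}(k)}\underline W,$$
which is an equivalence by Remark 2.3(1). We may therefore identify $R\colon E_{r+1}^n\to E_r^n$ with $\pi_n^{C_{p^r}}(\rho_A)$.

**Definition 3.3.** ([LZ04], cf. [BMS18, Def 10.5]) An *$F$-$V$-procomplex* over $k\to A$ is a sequence $(P_r^*)_{r\ge1}$ of graded-commutative differential graded $W_r(k)$-algebras, together with

1. maps $\lambda\colon W_r(A)\to P_r^0$ of $W_r(k)$-algebras, which we suppress from formulas;
2. maps $R\colon P^*_{r+1}\to P^*_r$ of differential graded rings;
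3. maps $F\colon P^*_{r+1}\to P^*_r$ of graded rings, and $V\colon P^*_r\to P^*_{r+1}$ of graded abelian groups.

One requires that $\lambda$ commute with $R,F,V$, that $R$ commute with $F,V$, and that
$$FV=p,\quad FdV=d,\quad V(F(x)y)=xV(y),\quad Fd[a]=[a]^{p-1}d[a],\quad (dw)^2=0$$
for $a\in A$ and $w\in W_r(A)$. This structure is given by operations and equations, so there is an initial one. It is the *relative de Rham–Witt complex* $(W_r\Omega^*_{A/k})_{r\ge1}$.

The identity $(dw)^2=0$ only fixes the convention on commutativity. By Lemma 6.1(1), all odd elements of the initial object square to zero, so requiring this in the definition gives the same complex.

*Construction* 3.4. (**Hesselholt, Mao**) We check that $(E_r^*)_{r\ge1}$ is an $F$-$V$-procomplex. The map $\lambda$ comes from $\mathrm{THH}(A)\to T$ and Remark 2.3(2). The derivation $d$ kills $W_r(k)$, because $\pi_1^H\underline W=0$. The map $R$ is multiplicative and commutes with $F,V,d$, because it comes from a map of cyclonic rings. In view of Remark 2.1, only the last two identities remain.

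The map $w\mapsto(dw)^2$ is additive, so we may take $w=V^s[a]$. By naturality, it is then enough to check both identities for $k=\mathbb Z$, $A=\mathbb Z[t]$ and $a=t$. In this case, Remark 2.3(3) and Lemma 2.4(1) show that $E_r^2=0$, which gives $(dw)^2=0$. They also show that $E_r^1$ is a direct sum of groups $W_s(\mathbb Z)$, hence torsion-free. We may therefore cancel $p$ in
$$p\,[t]^{p-1}d[t]=dF[t]=FdVF[t]=F\big(V(1)\,d[t]\big)=p\,Fd[t].$$

Initiality now provides a natural map of $F$-$V$-procomplexes
$$\varphi_r\colon W_r\Omega^*_{A/k}\longrightarrow E_r^*.$$

*Remark* 3.5. (**Classical HKR, [Lod92, Prop 2.3.3 & Thm 3.4.4]**) The underlying ring spectrum with $\mathbb T$-action of $T$ is $\mathrm{THH}(A)\otimes_{\mathrm{THH}(k)}k\simeq\mathrm{HH}(A/k)$. Thus $E_1^*=\mathrm{HH}_*(A/k)$, and $d$ is Connes' operator. If $A$ is smooth over $k$, then the map $\Omega^*_{A/k}\to E_1^*$ of differential graded algebras extending the identity of $A$ is an isomorphism.

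## 4. Flatness for smooth algebras

In this section, we show that $X\mapsto X_A$ preserves $G$-exact sequences when $A$ is smooth. For polynomial algebras this follows at once from Lemma 2.4(1), so we first discuss étale maps.

*Remark* 4.1. Let $A\to B$ be an étale map of commutative rings.

1. The map $W_r(A)\to W_r(B)$ is étale, and the natural map $W_{r+1}(B)\otimes_{W_{r+1}(A)}W_r(A)\to W_r(B)$, formed with either $F$ or $R$, is an isomorphism ([vdK86, Thm 2.4], [Bor11a, Thm B], [Bor11b, Cor 15.4]). If $B=A[1/f]$, then $W_r(B)=W_r(A)[1/[f]]$. See [Cha12, §1.1] for these formulations.
2. The map $B\otimes_A\pi_*\mathrm{THH}(A)\to\pi_*\mathrm{THH}(B)$ of non-equivariant homotopy groups is an isomorphism ([GH99, Prop 3.2.1], see also [Mat17]).

**Lemma 4.2.** *Let $A\to B$ be étale, $G=C_{p^r}$, and $M$ a $\mathrm{THH}(A)$-module in $G$-spectra. Then the natural map*
$$W_{r+1}(B)\otimes_{W_{r+1}(A)}\pi_*^GM\longrightarrow\pi_*^G\big(\mathrm{THH}(B)\otimes_{\mathrm{THH}(A)}M\big)$$
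*is an isomorphism.*

*Proof.* Since $W_{r+1}(B)$ is flat over $W_{r+1}(A)$, both sides are homological functors of $M$ which preserve direct sums. So it suffices to treat a family of generators.

For $H\subseteq G$, let $\mathcal P$ be the family of proper subgroups of $H$, and put $Z_H:=G_+\wedge_H\widetilde E\mathcal P$. The fiber $G_+\wedge_HE\mathcal P_+$ of $(G/H)_+\to Z_H$ is built from cells of type $G/K$ with $K\subsetneq H$. By induction on $H$, the modules $Z_H\otimes\mathrm{THH}(A)$ generate the modules $(G/H)_+\otimes\mathrm{THH}(A)$, and hence all modules, under colimits and shifts.

Let $M=Z_H\otimes\mathrm{THH}(A)$ with $H=C_{p^s}$. Then $M^G$ is the spectrum of geometric $H$-fixed points of $\mathrm{THH}(A)$. By Remark 2.3, we get $\pi_*^GM\cong\pi_*\mathrm{THH}(A)$, with $W_{r+1}(A)$ acting through $R^sF^{r-s}\colon W_{r+1}(A)\to A$. The same holds for $B$. By Remark 4.1(1), the map in question is thus the isomorphism of Remark 4.1(2). □

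**Proposition 4.3.** *Suppose that $k\to A$ is smooth. If $X'\to X\to X''$ is a $G$-exact sequence of $\mathrm{THH}(k)$-modules in cyclonic spectra, then $X'_A\to X_A\to X''_A$ is $G$-exact.*

*Proof.* The conclusion holds for $A=k$. If it holds for $A$, then it holds for $A[t]$. Indeed, by Remark 2.3(3) and Lemma 2.4(1), the functor $X\mapsto\pi_*^HX_{A[t]}$ is a direct sum of shifts of functors $X\mapsto\pi_*^KX_A$ with $K\subseteq H$.

If it holds for $A$, then it holds for every étale $A$-algebra $B$, by Lemma 4.2 and the flatness of the maps $W_s(A)\to W_s(B)$.

For a general smooth $A$, choose elements $f_i$ generating the unit ideal such that each $A[1/f_i]$ is étale over a polynomial $k$-algebra. Let $H=C_{p^s}\subseteq G$. By the above and Lemma 4.2, the sequence
$$\pi_*^HX'_A\longrightarrow\pi_*^HX_A\longrightarrow\pi_*^HX''_A$$
of $W_{s+1}(A)$-modules is exact after inverting any $[f_i]$. It remains to see that the $[f_i]$ generate the unit ideal. This holds because the $V$-filtration of $W_{s+1}(A)$ is finite, its $j$-th graded piece is $A$ with $[f_i]$ acting by $f_i^{p^j}$, and the $f_i^{p^j}$ generate the unit ideal of $A$. □

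## 5. The kernel of the restriction map

In this section, we write down a $G$-exact sequence of $\underline W$-modules and compute its base change. Fix $r\ge1$ and $G:=C_{p^r}$.

*Construction* 5.1. By Lemma 2.4(2), for $H=C_{p^s}$ the groups $\pi_n^H(\mathbb T_+\otimes\underline W)$ vanish unless $n\in\{0,1\}$, and we have isomorphisms
$$V^s\iota\colon k\xrightarrow{\ \cong\ }\pi_0^H(\mathbb T_+\otimes\underline W),\qquad dV^s\iota\colon k\xrightarrow{\ \cong\ }\pi_1^H(\mathbb T_+\otimes\underline W).\tag{5.1}$$
For $c\in k$, put $z_c:=dV^r\iota(c)\in\pi_1^G(\mathbb T_+\otimes\underline W)$. Since $(\mathbb T/G)_+$ corepresents $G$-fixed points, these classes define the first map in the sequence of $\underline W$-modules
$$\bigoplus_{c\in k}\Sigma(\mathbb T/G)_+\otimes\underline W\xrightarrow{\ z\ }\mathbb T_+\otimes\underline W\xrightarrow{\ \varepsilon\ }\underline W\xrightarrow{\ \rho\ }\mathrm{Infl}\,\underline W\longrightarrow0.\tag{5.2}$$
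The map $\varepsilon$ collapses $\mathbb T$ to a point, so that $\varepsilon\iota=\mathrm{id}$.

**Lemma 5.2.** *The sequence (5.2) is $G$-exact.*

*Proof.* Apply $\pi_n^H$ with $H=C_{p^s}\subseteq G$. For $n=0$, by (5.1), we get the exact sequence
$$0\longrightarrow k\xrightarrow{\ V^s\ }W_{s+1}(k)\xrightarrow{\ R\ }W_s(k)\longrightarrow0.$$
For $n=1$, only the first two terms can be nonzero, and $z$ is surjective by (5.1), since $F^{r-s}z_c=dV^s\iota(c)$. For all other $n$, only the first term can be nonzero. □

**Proposition 5.3.** *Suppose that $k\to A$ is smooth. For every $n\in\mathbb Z$, the sequence*
$$k\otimes_{\mathbb Z}E^{n-1}_{r+1}\xrightarrow{\ \partial\ }E_1^n\oplus E_1^{n-1}\xrightarrow{\ V^r+dV^r\ }E^n_{r+1}\xrightarrow{\ R\ }E^n_r\longrightarrow0$$
*is exact, where $\partial(c\otimes y)=(c\,F^rdy,\,-c\,F^ry)$.*

*Proof.* By Lemma 5.2 and Proposition 4.3, applying $\pi_n^G((-)_A)$ to (5.2) gives an exact sequence. We identify its maps.

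The map $\rho_A$ induces $R$, by Construction 3.2. Lemma 2.4(2) identifies $\pi_n^G(\mathbb T_+\otimes T)$ with $E_1^n\oplus E_1^{n-1}$. Since $\varepsilon_A$ commutes with $V$ and $d$, and $\varepsilon_A\iota=\mathrm{id}$, the map $\varepsilon_A$ induces $V^r+dV^r$.

It remains to find the image of $z_A$. As $G$ acts trivially on $\mathbb T/G$, we have $\Sigma(\mathbb T/G)_+\otimes\underline W\simeq\Sigma\underline W\oplus\Sigma^2\underline W$ as $\underline W$-modules in $G$-spectra. The $c$-th component of $z$ is $z_c$ on the first summand. It is zero on the second, because $\pi_2^G(\mathbb T_+\otimes\underline W)=0$. Hence the image of $z_A$ in degree $n$ is additively generated by the products $y\,z_c$ with $y\in E_{r+1}^{n-1}$ and $c\in k$. The map $\iota$ is linear over the underlying ring of $T$, so the Leibniz rule and the projection formula give
$$\begin{aligned}(-1)^n\,y\,z_c&=dy\cdot V^r\iota(c)-d\big(y\cdot V^r\iota(c)\big)\\&=V^r\iota(c\,F^rdy)-dV^r\iota(c\,F^ry).\end{aligned}$$
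Under Lemma 2.4(2), this element is $\partial(c\otimes y)$. □

## 6. From the exact sequence to the HKR theorem

In this section, we draw two consequences of the universal property of $W_r\Omega^*:=W_r\Omega^*_{A/k}$, and then carry out the induction.

**Lemma 6.1.** *For any map $k\to A$ of commutative rings and any $r\ge1$, the following hold.*

1. *The differential graded ring $W_r\Omega^*$ is generated by $W_r(A)$. In particular, the maps $\Omega^*_{A/k}\to W_1\Omega^*$ and $R\colon W_{r+1}\Omega^*\to W_r\Omega^*$ are surjective.*
2. *The kernel of $R\colon W_{r+1}\Omega^*\to W_r\Omega^*$ is $I_r:=V^rW_1\Omega^*+dV^rW_1\Omega^{*-1}$.*

*Proof.* (1) The differential graded subrings generated by the $W_r(A)$ are stable under $R$. They are stable under $V$, since $d=FdV$ and the projection formula give
$$V(w_0\,dw_1\cdots dw_n)=Vw_0\;dVw_1\cdots dVw_n.\tag{6.1}$$
They are stable under $F$, since every Witt vector has the form $[a]+Vw$, and $Fd([a]+Vw)=[a]^{p-1}d[a]+dw$. So they form a sub-$F$-$V$-procomplex, and an initial object has no proper subobject.

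(2) By the projection formula, $V^rW_1\Omega^*$ is an ideal, so $I_r$ is a differential graded ideal. We have $R(I_r)=0$ by (1), (6.1), and the vanishing of $RV^r$ on $A$. We have $F(I_{r+1})\subseteq I_r$, since $FV=p$ and $FdV=d$. We have $V(I_r)\subseteq I_{r+1}$, since $Vdx=VFdVx=V(1)\,dVx$.

Therefore the quotients $Q_r:=W_{r+1}\Omega^*/I_r$, with the induced maps from $W_r(A)=W_{r+1}(A)/V^r(A)$, form an $F$-$V$-procomplex, and $R$ induces a morphism $\bar R\colon Q_\bullet\to W_\bullet\Omega^*$. By initiality, $\bar R$ has a section. By (1), $Q_r$ is generated by $W_r(A)$, so this section is surjective. Thus $\bar R$ is an isomorphism. □

**Proposition 6.2.** *Suppose that $k\to A$ is smooth. Then the map*
$$\varphi_r\colon W_r\Omega^*_{A/k}\longrightarrow\pi_*W_r\mathrm{HH}(A/k)$$
*of Construction 3.4 is bijective for every $r\ge1$. Hence $\varphi$ is an isomorphism of $F$-$V$-procomplexes.*

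*Proof.* The composite $\Omega^*_{A/k}\to W_1\Omega^*\to E_1^*$ is bijective by Remark 3.5, and its first map is surjective by Lemma 6.1(1). So $\varphi_1$ is bijective, and we use it to identify $W_1\Omega^*$ with $E_1^*$. Assume that $\varphi_r$ is bijective.

We first show that $\varphi_{r+1}$ is surjective. The map $R\varphi_{r+1}=\varphi_rR$ is surjective by Lemma 6.1(1). By Proposition 5.3, the kernel of $R$ on $E_{r+1}^*$ is $V^rE_1^*+dV^rE_1^{*-1}$, which lies in the image of $\varphi_{r+1}$. This proves surjectivity in all degrees.

Now let $x\in W_{r+1}\Omega^n$ satisfy $\varphi_{r+1}(x)=0$. Since $\varphi_r$ is injective, we have $Rx=0$. By Lemma 6.1(2), we can write $x=V^r\alpha+dV^r\beta$, and by Proposition 5.3 the pair $(\alpha,\beta)$ lies in the image of $\partial$. Since $\varphi_{r+1}$ is surjective, there are finitely many $c_i\in k$ and $\omega_i\in W_{r+1}\Omega^{n-1}$ with
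$$\alpha=\sum_ic_i\,F^rd\omega_i,\qquad\beta=-\sum_ic_i\,F^r\omega_i.$$
The projection formula gives
$$x=\sum_i\Big(V^r(c_i)\,d\omega_i-d\big(V^r(c_i)\,\omega_i\big)\Big),$$
and this is zero because $d$ is $W_{r+1}(k)$-linear. □

## Bibliography

[BG16] C. Barwick and S. Glasman. Cyclonic spectra, cyclotomic spectra, and a conjecture of Kaledin. arXiv:1602.02163.

[BMS18] B. Bhatt, M. Morrow, and P. Scholze. Integral $p$-adic Hodge theory. *Publ. Math. IHÉS* 128, 2018.

[Bor11a] J. Borger. The basic geometry of Witt vectors, I: The affine case. *Algebra Number Theory* 5, 2011.

[Bor11b] J. Borger. The basic geometry of Witt vectors, II: Spaces. *Math. Ann.* 351, 2011.

[Cha12] A. Chatzistamatiou. Big de Rham–Witt cohomology: basic results. arXiv:1211.6006.

[GH99] T. Geisser and L. Hesselholt. Topological cyclic homology of schemes. *Proc. Sympos. Pure Math.* 67, 1999.

[Hes96] L. Hesselholt. On the $p$-typical curves in Quillen's $K$-theory. *Acta Math.* 177, 1996.

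[HLL20] L. Hesselholt, M. Larsen, and A. Lindenstrauss. On the $K$-theory of division algebras over local fields. *Invent. Math.* 219, 2020.

[HM97] L. Hesselholt and I. Madsen. On the $K$-theory of finite algebras over Witt vectors of perfect fields. *Topology* 36, 1997.

[HM03] L. Hesselholt and I. Madsen. On the $K$-theory of local fields. *Ann. of Math.* 158, 2003.

[HM04] L. Hesselholt and I. Madsen. On the de Rham–Witt complex in mixed characteristic. *Ann. Sci. École Norm. Sup.* 37, 2004.

[Ill79] L. Illusie. Complexe de de Rham–Witt et cohomologie cristalline. *Ann. Sci. École Norm. Sup.* 12, 1979.

[IR83] L. Illusie and M. Raynaud. Les suites spectrales associées au complexe de de Rham–Witt. *Publ. Math. IHÉS* 57, 1983.

[Kal19] D. Kaledin. Hochschild–Witt complex. *Adv. Math.* 351, 2019.

[LMS86] L. G. Lewis, J. P. May, and M. Steinberger. *Equivariant stable homotopy theory*. Lecture Notes in Math. 1213, Springer, 1986.

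[Lod92] J.-L. Loday. *Cyclic homology*. Springer, 1992.

[LZ04] A. Langer and T. Zink. De Rham–Witt cohomology for a proper and smooth morphism. *J. Inst. Math. Jussieu* 3, 2004.

[Mao24] Z. Mao. Noncommutative relative de Rham–Witt complex via the norm. arXiv:2410.05998.

[Mat17] A. Mathew. THH and base-change for Galois extensions of ring spectra. *Algebr. Geom. Topol.* 17, 2017.

[vdK86] W. van der Kallen. Descent for the $K$-theory of polynomial rings. *Math. Z.* 191, 1986.
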